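\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Flatness and the critical fractional Hardy inequality]{Flatness and the fractional boundary Hardy inequality in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the critical case $sp=1$, the fractional boundary Hardy inequality fails on Lipschitz domains, and extension by zero is unbounded. We prove that flatness is the only obstruction to the extension. For an arbitrary open set in $\R^d$, extension by zero is bounded in the Gagliardo seminorm if and only if no sequence of rescalings converges to a half-space, in capacity from inside and in measure from outside. If all rescalings stay at $L^1$ distance $\beta$ from half-spaces, the constant is $O(\beta^{-2p})$ and the inequality persists for $sp>1-c\beta^2$. Both orders are optimal when $d\ge2$. We deduce a characterization of the simply connected planar domains, and of the open sets with uniformly fat complement, on which Dyda's inequality holds at $sp=1$ with no logarithmic correction.
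\end{abstract}

\maketitle

\section{Introduction}

The classical inequality of G. H. Hardy states that, for $p>1$,
\[
\int_0^\infty\frac{|u(x)|^p}{x^p}\,dx\le\Big(\frac p{p-1}\Big)^p\int_0^\infty|u'(x)|^p\,dx,\qquad u\in C_c^\infty((0,\infty)).
\]
On an open set $\Omega\subset\R^d$, the role of $x$ is played by $\delta_\Omega(x)=\dist(x,\partial\Omega)$. J. L. Lewis \cite{Lewis} proved that the resulting inequality holds whenever the complement of $\Omega$ is uniformly fat, and in particular on Lipschitz domains. The fractional version behaves differently. For $p>1$ and $s\in(0,1)$, write
\[
[u]^p_{W^{s,p}(\Omega)}=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dx\,dy .
\]
Functions in $C_c^\infty(\Omega)$ are always extended by zero.

\begin{defn}
An open set $\Omega\subsetneq\R^d$ satisfies the \emph{fractional boundary Hardy inequality} (FBHI) if, for some $C>0$,
\begin{equation}\label{FBHI}
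\int_\Omega\frac{|u(x)|^p}{\delta_\Omega^{sp}(x)}\,dx\le C[u]^p_{W^{s,p}(\Omega)},\qquad\forall\ u\in C_c^\infty(\Omega).
\end{equation}
\end{defn}

B. Dyda \cite{Dyda} showed that a bounded Lipschitz domain satisfies \eqref{FBHI} exactly when $sp>1$. In the critical case $sp=1$, Adimurthi, P. Roy and V. Sahu \cite{ARS} found the optimal substitute on such domains. The weight is divided by $\ln^p(2R/\delta_\Omega)$, where $R>\sup\delta_\Omega$, and the full norm is used on the right. See \cite{AJR} for dimension one and \cite{KS} for further logarithmic inequalities. On the von Koch snowflake, however, \eqref{FBHI} holds at $sp=1$ as it stands \cite{DV1,ILTV}. We ask which sets make the exponent $sp=1$ critical.

The question has two parts. Put $\kappa_\Omega(x)=\int_{\R^d\setminus\Omega}|x-y|^{-d-sp}\,dy$. Then
\begin{equation}\label{split}
[u]^p_{W^{s,p}(\R^d)}=[u]^p_{W^{s,p}(\Omega)}+2\int_\Omega|u|^p\kappa_\Omega\,dx,\qquad \kappa_\Omega\le C\delta_\Omega^{-sp}.
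\end{equation}
Hence \eqref{FBHI} is equivalent to the pair of inequalities
\begin{align}
\int_\Omega|u(x)|^p\kappa_\Omega(x)\,dx&\le C[u]^p_{W^{s,p}(\Omega)},&&\forall\ u\in C_c^\infty(\Omega),\label{kappa}\\
\int_\Omega\frac{|u(x)|^p}{\delta_\Omega^{sp}(x)}\,dx&\le C[u]^p_{W^{s,p}(\R^d)},&&\forall\ u\in C_c^\infty(\Omega).\label{global}
\end{align}
The second one behaves like the local inequality. The next result is contained in \cite[Sections 3 and 6]{ILTV}, and builds on \cite{EHV}. Here $\cH^\mu_\infty$ denotes Hausdorff content.

\begin{thm}[Ihnatsyeva, Lehrb\"ack, Tuominen and V\"ah\"akangas]\label{known}
Let $sp<d$. Suppose that there are $\mu\in(d-sp,d]$ and $c>0$ such that
\begin{equation}\label{fat}
\cH^\mu_\infty(B_r(x)\setminus\Omega)\ge cr^\mu,\qquad\forall\ x\notin\Omega,\ r>0;
\end{equation}
equivalently, that $\R^d\setminus\Omega$ is $(s,p)$-uniformly fat. Then \eqref{global} holds.
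\end{thm}

So it is \eqref{kappa} that fails on Lipschitz domains. By \eqref{split}, this inequality says that extension by zero is bounded. For $p=2$ it compares the Dirichlet forms of the censored and the killed stable processes \cite{BBC}. Its failure for smooth domains at $s=1/2$ is the phenomenon $H^{1/2}_{00}\neq H^{1/2}_0$ of J.-L. Lions and E. Magenes \cite[Chapter 1, Theorem 11.7]{LM}.

When $sp>1$, \eqref{kappa} holds on \emph{every} open set, by the inequality of M. Loss and C. Sloane \cite{LS}; see also \cite{DF}. When $sp\le1$, sufficient conditions follow from those for \eqref{FBHI}. They combine assumptions on the dimension of the boundary with plumpness \cite{DV1} or visibility \cite{ILTV}. B. Dyda and A. V. V\"ah\"akangas \cite{DV2} reformulated \eqref{kappa} as a capacitary inequality for all compact subsets of $\Omega$. To our knowledge, no geometric characterization was available.

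We give one at the critical exponent, with no assumption on $\Omega$. For a compact set $K$, let $\Capa(K)$ be the infimum of $\|\varphi\|^p_{W^{s,p}(\R^d)}$ over compactly supported Lipschitz functions with $\varphi\ge1$ on $K$. A \emph{rescaling of scale $r$} is a map $Tx=r^{-1}O(x-x_0)$ with $O$ orthogonal. We write $\R^d_\pm=\{\pm x_d>0\}$.

\begin{defn}
The set $\Omega$ has a \emph{flat limit} if there are rescalings $T_j$ such that
\begin{align*}
\Capa(K\setminus T_j\Omega)&\to0\quad\text{for every compact }K\subset\R^d_+,\\
|K\cap T_j\Omega|&\to0\quad\text{for every compact }K\subset\R^d_-.
\end{align*}
The flat limit is \emph{microscopic} if the scales of the $T_j$ tend to zero.
\end{defn}

\begin{thm}\label{main}
Let $d\ge1$, $p>1$, $sp=1$, and let $\Omega\subset\R^d$ be any open set. The following are equivalent:
\begin{itemize}
\item[(A1)] the Hardy inequality \eqref{kappa} holds;
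\item[(A2)] $[u]_{W^{s,p}(\R^d)}\le C[u]_{W^{s,p}(\Omega)}$ for all $u\in C_c^\infty(\Omega)$;
\item[(A3)] $\Omega$ has no flat limit.
\end{itemize}
Moreover, extension by zero is bounded from $W_0^{s,p}(\Omega)$ to $W^{s,p}(\R^d)$ if and only if $\Omega$ has no microscopic flat limit.
\end{thm}

D. P. Hewett and A. Moiola \cite{HM} asked for which $s$ the restriction $\widetilde H^s(\Omega)\to H_0^s(\Omega)$ is an isomorphism on a given rough set. The last assertion answers this at $s=1/2$ for all $W^{1/2,2}$-extension domains, where their norm is equivalent to ours.

The second result is quantitative. Define
\[
\beta(\Omega)=\inf\big\{r^{-d}|(\Omega\triangle H)\cap B_r(x)|:\ H\text{ a half-space},\ x\in\partial H,\ r>0\big\}.
\]

\begin{thm}\label{quant}
Let $d\ge1$ and $p>1$.
\begin{itemize}
\item[(B1)] There is $c=c(d,p)>0$ such that, for every open set $\Omega\subset\R^d$ and every $s$ with $1-c\beta(\Omega)^2<sp\le1$,
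\[
\int_\Omega|u|^p\kappa_\Omega\,dx\le\Big(\frac{p+1}{sp-1+c\beta(\Omega)^2}\Big)^p[u]^p_{W^{s,p}(\Omega)},\qquad\forall\ u\in C_c^\infty(\Omega).
\]
\item[(B2)] If $d\ge2$, then for all small $\epsilon>0$ there is a domain with $\beta(\Omega)\sim\epsilon$ whose best constant in \eqref{kappa} at $sp=1$ is $\sim\epsilon^{-2p}$. On this domain \eqref{kappa} fails for some $s$ with $1-sp\sim\epsilon^2$.
\end{itemize}
\end{thm}

The square recalls the theorem of C. J. Bishop and P. W. Jones \cite{BJ} that a uniformly $\beta$-wiggly planar continuum has dimension at least $1+c\beta^2$. In (B1) there is no connectedness or density assumption, and $\beta(\Omega)$ ignores null sets.

Finally we return to \eqref{FBHI}. We say that $\Omega\subset\R^2$ has a \emph{slit limit} if $\dist(x,\R^2\setminus T_j\Omega)\to|x_2|$ locally uniformly, for some rescalings $T_j$.

\begin{thm}\label{hardy}
Let $sp=1$ and let $\Omega\subsetneq\R^d$ be open.
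\begin{itemize}
\item[(C1)] The FBHI holds if and only if \eqref{global} holds and $\Omega$ has no flat limit.
\item[(C2)] If $d\ge2$ and \eqref{fat} holds for some $\mu>d-1$, the FBHI holds if and only if $\Omega$ has no flat limit.
\item[(C3)] A simply connected planar domain satisfies the FBHI if and only if it has neither a flat limit nor a slit limit.
\end{itemize}
If $d\ge2$ and the FBHI holds, then for $p\le\tau\le\frac{dp}{d-1}$ and $\alpha=d+(1-d)\frac\tau p$,
\begin{equation}\label{CKN}
\Big(\int_\Omega\frac{|u(x)|^\tau}{\delta^\alpha_\Omega(x)}\,dx\Big)^{1/\tau}\le C[u]_{W^{s,p}(\Omega)},\qquad\forall\ u\in C_c^\infty(\Omega).
\end{equation}
\end{thm}

\begin{remark}
Capacity cannot be dropped from the definition of a flat limit. Remove from each Whitney cube of $\R^d_+$ a proportional copy of a fixed compact null set $X$. The resulting set has $\beta(\Omega)=0$, but it has a flat limit only if $\Capa(X)=0$. Also, Theorem \ref{main} is specific to $sp=1$. For $sp<1$ the half-space satisfies \eqref{kappa} by \cite{Dyda}, and we prove only the sufficient condition (B1).
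\end{remark}

The proofs rest on an identity for three collinear points. At $sp=1$ its main terms cancel, and what remains controls the triples that alternate between $\Omega$ and its complement. Such triples are scarce only where $\Omega$ is nearly a half-space. Measuring flatness by non-monotonicity along lines, and summing it over scales, is an idea of J. Cheeger, B. Kleiner and A. Naor \cite{CK,CKN}.

Section \ref{prelim} contains the identity and a quadratic stability estimate for half-spaces. Sections \ref{nonflat} and \ref{flat} treat the non-flat and the flat parts of the boundary. The theorems are proved in Section \ref{proofs}, except for (B2), which is proved in Section \ref{optimal}. Three auxiliary facts are collected in the Appendix.

\section{Notation and Preliminaries}\label{prelim}

We write $\|u\|^p_{W^{s,p}(\Omega)}=\|u\|^p_{L^p(\Omega)}+[u]^p_{W^{s,p}(\Omega)}$, and $W_0^{s,p}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in this norm. The notation $a\sim b$ means that $a/b$ lies between two positive constants. We set
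\[
\sigma=sp\le1,\qquad F=\R^d\setminus\Omega .
\]
By mollification, and because $|u|$ has no larger seminorm than $u$, our inequalities may equivalently be tested on nonnegative Lipschitz functions with compact support in $\Omega$. We fix such a function $u$, extended by zero, and put
\[
w=u^p,\qquad\cE=[u]^p_{W^{s,p}(\Omega)},\qquad\cK=\int_\Omega w\,\kappa_\Omega\,dx .
\]
Both $\cE$ and $\cK$ are finite.

Given $x,y\in\R^d$ and $\lambda\in(0,1)$, we always write $m=x+\lambda(y-x)$. The triple $(x,m,y)$ is \emph{alternating} if $x,y\in\Omega$ and $m\in F$, or if $x,y\in F$ and $m\in\Omega$. Define
\begin{gather*}
A(x,y,\lambda)=w(x)\chi_F(m)\chi_\Omega(y)+w(m)\chi_F(x)\chi_F(y),\\
\cN=\int_0^1\!\int_{\R^d}\int_{\R^d}\frac{A(x,y,\lambda)}{|x-y|^{d+\sigma}}\,dx\,dy\,d\lambda .
\end{gather*}
The first lemma is the source of the cancellation at $\sigma=1$.

\begin{lemma}\label{identity}
We have $\cN\le(1-\sigma)\cK+p\,\cE^{1/p}\cK^{1-1/p}$.
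\end{lemma}

\begin{proof}
Since $w=0$ on $F$, checking the cases $y\in\Omega$ and $y\in F$ gives
\begin{multline*}
A(x,y,\lambda)=w(x)\chi_F(m)+w(m)\chi_F(y)-w(x)\chi_F(y)\\
+\big(w(x)-w(m)\big)\chi_\Omega(x)\chi_\Omega(m)\chi_F(y).
\end{multline*}
For fixed $\lambda$,
\[
\frac{dx\,dy}{|x-y|^{d+\sigma}}=\lambda^\sigma\frac{dx\,dm}{|x-m|^{d+\sigma}}=(1-\lambda)^\sigma\frac{dm\,dy}{|m-y|^{d+\sigma}}.
\]
Thus every term is integrable, and the first three contribute
\[
\cK\int_0^1\big(\lambda^\sigma+(1-\lambda)^\sigma-1\big)\,d\lambda=\frac{1-\sigma}{1+\sigma}\,\cK .
\]
The last term is at most
\[
p\,u(x)^{p-1}\chi_F(y)\cdot|u(x)-u(m)|\chi_\Omega(x)\chi_\Omega(m).
\]
By H\"older's inequality, its integral is at most $p\,\cK^{1-1/p}\cE^{1/p}$.
\end{proof}

For a ball $G$, let $\nu_\lambda(G)$ be the measure of the set of $(x,y)\in G\times G$ for which $(x,m,y)$ is alternating. Put $\nu(G)=\int_0^1\nu_\lambda(G)\,d\lambda$. The second lemma shows that $\nu$ controls the \emph{square} of the distance to a half-space. The choice of coordinates in its proof is adapted from E. Cinti, J. Serra and E. Valdinoci \cite[Section 4]{CSV}.

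\begin{lemma}\label{stability}
Let $\theta>0$, and suppose that both $\Omega$ and $F$ have measure at least $\theta r^d$ in $B_r(z)$. Then there are a half-space $H$ and a point $x_0\in\partial H\cap B_r(z)$ such that
\[
|(\Omega\triangle H)\cap B_r(x_0)|^2\le C(d,\theta)\,\nu\big(B_{2\sqrt d\,r}(z)\big).
\]
\end{lemma}

\begin{proof}
By scaling, let $z=0$ and $r=1/2$. Put $G=B_{\sqrt d}(0)$ and $\eta^2=16d\,\nu(G)$. We may assume that $\eta$ is small in terms of $d$ and $\theta$, since otherwise any $H$ with $0\in\partial H$ will do. For a unit vector $\omega$, let
\[
a(\omega)=\int_0^{2\sqrt d}|\{x\in G\cap F:\ x+t\omega\in G\cap\Omega\}|\,dt .
\]
This is a continuous function of $\omega$. We claim that
\begin{equation}\label{product}
a(\omega)\,a(-\omega)\le\eta^2 .
\end{equation}
Indeed, let $x,y\in G\cap F$ and $x+t\omega,\ y-t'\omega\in G\cap\Omega$. For $\lambda=t/(t+t')$, the pairs $(x,y)$ and $(x+t\omega,y-t'\omega)$ have the same point $m$. Whichever of $\Omega$ and $F$ contains $m$, one of the two triples is alternating. Therefore
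\[
a(\omega)a(-\omega)\le2\int_0^{2\sqrt d}\!\!\int_0^{2\sqrt d}\nu_{t/(t+t')}(G)\,dt\,dt'\le2\,\nu(G)\int_0^{4\sqrt d}\xi\,d\xi=\eta^2 .
\]

The odd function $a(\omega)-a(-\omega)$ has a zero on the unit sphere of every subspace of dimension at least two. By \eqref{product}, we can successively choose an orthonormal basis with
\[
a(\pm\omega_i)\le\eta\quad(i<d),\qquad a(-\omega_d)\le a(\omega_d).
\]
Use these coordinates, and put $P=(-1,1)^d\subset G$ and $f=\chi_\Omega$. If $x^{i,t}$ denotes $x$ with its $i$th coordinate replaced by $t$, then
\begin{equation}\label{coordinate}
\int_P\fint_{-1}^1|f(x)-f(x^{i,t})|\,dt\,dx\le a(\omega_i)+a(-\omega_i).
\end{equation}
Replacing the first $d-1$ coordinates one at a time gives
\begin{equation}\label{horizontal}
\fint_{(-1,1)^{d-1}}\int_P|f(x)-f(y',x_d)|\,dx\,dy'\le2(d-1)\eta .
\end{equation}
Replacing all $d$ coordinates and using the hypothesis gives
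\[
c(d,\theta)\le\int_P\fint_P|f(x)-f(y)|\,dy\,dx\le2(d-1)\eta+2a(\omega_d).
\]
Since $\eta$ is small, $a(\omega_d)$ is bounded below. Then \eqref{product} yields $a(-\omega_d)\le C\eta^2$.

For each $y'$, let $J=\{t\in(-1,1):(y',t)\in\Omega\}$ and $J^+=(1-|J|,1)$. The sets $J\setminus J^+$ and $J^+\setminus J$ have equal measure, and the first lies to the left of the second. Hence
\[
\int_{(-1,1)^{d-1}}|J\triangle J^+|^2\,dy'\le4a(-\omega_d)\le C\eta^2 .
\]
Together with \eqref{horizontal}, this gives a point $y'$ at which
\[
\int_P|f(x)-f(y',x_d)|\,dx+|J\triangle J^+|\le C\eta .
\]
For this $y'$, the half-space $H=\{x_d>1-|J|\}$ satisfies $|(\Omega\triangle H)\cap P|\le C\eta$. As $\eta$ is small, the hypothesis forces $\partial H$ to contain a point $x_0\in B_{1/2}(0)$. Since $B_{1/2}(x_0)\subset P$, the lemma follows.
\end{proof}

\section{The non-flat boundary case}\label{nonflat}

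For a half-open dyadic cube $Q$ with side $\ell=\ell_Q$, let $B_Q\subset B_Q^*\subset D_Q$ be the balls concentric with $Q$ of radii $2\sqrt d\,\ell$, $3\sqrt d\,\ell$ and $6d\ell$. Note that
\begin{equation}\label{child}
B^*_{Q'}\subset B_Q\quad\text{whenever $Q'$ is a child of $Q$.}
\end{equation}
We localize the three integrals by setting
\begin{gather*}
k_Q=\ell^{-d-\sigma}|F\cap B_Q|\int_{B_Q}w,\qquad
n_Q=\ell^{-d-\sigma}\int_0^1\!\int_{D_Q}\int_{D_Q}A\,dx\,dy\,d\lambda,\\
e_Q=\ell^{-d-\sigma}\int_{\Omega\cap D_Q}\int_{\Omega\cap D_Q}|u(x)-u(y)|^p\,dx\,dy .
\end{gather*}
We have $\sum_Q\ell_Q^{-d-\sigma}\chi_{D_Q}(x)\chi_{D_Q}(y)\sim|x-y|^{-d-\sigma}$, and the same holds with $B_Q$ in place of $D_Q$. Hence, with constants depending only on $d$,
\begin{equation}\label{sums}
\sum_Qk_Q\sim\cK,\qquad\sum_Qn_Q\le C\cN,\qquad\sum_Qe_Q\le C\cE .
\end{equation}

Fix $\theta=4^{-d-1}|B_1|$. We call $Q$ \emph{inner} if $|F\cap B_Q^*|\le\theta\ell^d$, \emph{outer} if $|\Omega\cap B_Q^*|\le\theta\ell^d$, and \emph{mixed} otherwise. No cube is both inner and outer. With $r_Q=3\sqrt d\,\ell$, put
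\[
\beta_Q=\inf\big\{r_Q^{-d}|(\Omega\triangle H)\cap B_{r_Q}(x)|:\ H\text{ a half-space},\ x\in\partial H\cap B_Q^*\big\}.
\]
Then $\beta(\Omega)\le\beta_Q\le|B_1|$.

If $Q$ is not outer, let $u_Q$ be the average of $u$ over $\Omega\cap B_Q^*$. Jensen's inequality gives
\begin{equation}\label{poincare}
\int_{\Omega\cap D_Q}|u-u_Q|^p\le C\ell^\sigma e_Q,
\end{equation}
and consequently
\begin{equation}\label{kbound}
k_Q\le C\ell^{-\sigma}|F\cap B_Q|\,u_Q^p+Ce_Q .
\end{equation}
We can now estimate every cube near which $\Omega$ is not almost a half-space.

\begin{lemma}\label{local}
There is $C=C(d,p)$ such that
\begin{alignat*}{2}
k_Q&\le C(n_Q+e_Q)&\quad&\text{if $Q$ is inner or outer,}\\
\beta_Q^2\,k_Q&\le C(n_Q+e_Q)&&\text{if $Q$ is mixed.}
\end{alignat*}
\end{lemma}

\begin{proof}
Put $h=y-x$, so that $x=m-\lambda h$, $y=m+(1-\lambda)h$ and $dx\,dy=dm\,dh$. In the first two cases we use only the triples with $m\in B_Q$, $\frac13\le\lambda\le\frac23$ and $|h|<\ell$. These have $x,y\in B_Q^*$. If $Z\subset B_Q^*$ and $|Z|\le\theta\ell^d$, the set of $h$ for which $x\in Z$ or $y\in Z$ has measure at most $2\cdot3^d\theta\ell^d\le\frac12|B_\ell|$.

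Let $Q$ be outer. For each $m$ and $\lambda$, at least half of the vectors $h$ give $x,y\in F$, and then $A=w(m)$. So $n_Q\ge c\ell^{-\sigma}\int_{B_Q}w\ge ck_Q$.

In the other cases put $g=|u-u_Q|^p\chi_{\Omega\cap D_Q}$. Then $u_Q^p\le2^p(w+g)$ on $\Omega\cap D_Q$.

Let $Q$ be inner. For each $m\in F\cap B_Q$ and each $\lambda$, at least half of the vectors $h$ give $x,y\in\Omega$, and then $u_Q^p\le2^p(A+g(x))$. Integrating over these triples and using \eqref{poincare}, we get
\[
\ell^d|F\cap B_Q|\,u_Q^p\le C\ell^{d+\sigma}n_Q+C|F\cap B_Q|\int g\le C\ell^{d+\sigma}(n_Q+e_Q).
\]
Now apply \eqref{kbound}.

Let $Q$ be mixed. Every alternating triple in $D_Q$ satisfies $u_Q^p\le2^p(A+g(x)+g(m))$. Integration gives
\[
\nu(D_Q)\,u_Q^p\le C\ell^{d+\sigma}n_Q+C\ell^d\int g\le C\ell^{d+\sigma}(n_Q+e_Q).
\]
Lemma \ref{stability}, applied to $B_Q^*$, shows that $\nu(D_Q)\ge c\beta_Q^2\ell^{2d}$. We conclude by \eqref{kbound}.
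\end{proof}

\section{The flat boundary case}\label{flat}

In this section $\sigma=1$. We assume that $\Omega$ has no flat limit or, respectively, no microscopic flat limit. Constants may now depend on $\Omega$. We begin by making the assumption quantitative.

\begin{lemma}\label{compactness}
There are $\epsilon>0$, a compact set $K\subset B_1(0)\cap\R^d_+$, and $r_0=\infty$ (respectively, $r_0>0$), such that for every rescaling $T$ of scale less than $r_0$,
\[
|(T\Omega\triangle\R^d_+)\cap B_1(0)|\le\epsilon\quad\Longrightarrow\quad\Capa(K\setminus T\Omega)\ge\epsilon .
\]
\end{lemma}

\begin{proof}
Otherwise some $T_j$ violates the implication for $\epsilon=1/j$ and $K=\{|x|\le1-1/j,\ x_d\ge1/j\}$. In the microscopic case we may also take its scale less than $1/j$. Dilation by a fixed factor $n$ changes measures and capacities by bounded factors. So, as $j\to\infty$, the sets $nT_j\Omega$ satisfy both conditions of a flat limit for compact subsets of $B_n(0)$. If $j(n)\to\infty$ fast enough, the rescalings $nT_{j(n)}$ give a flat limit of the excluded kind.
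\end{proof}

Choose an integer $N\ge1$ such that $2^{2-N}$ is less than the distance from $K$ to the complement of $B_1(0)\cap\R^d_+$. Then choose $\eta>0$ with
\[
\eta\le\epsilon,\qquad\eta\le|B_1|/4,\qquad(3\sqrt d)^d\eta\le2^{-Nd}\theta .
\]
A mixed cube $Q$ is called \emph{flat} if $r_Q<r_0$ and $\beta_Q<\eta$. For such a cube, fix a half-space $H$ and a point $x_Q\in\partial H\cap B_Q^*$ such that the ball $U_Q=B_{r_Q}(x_Q)\subset D_Q$ satisfies
\begin{equation}\label{flatball}
|(\Omega\triangle H)\cap U_Q|\le\eta r_Q^d .
\end{equation}
Let $T_Q$ be a rescaling that maps $U_Q$ onto $B_1(0)$ and $H$ onto $\R^d_+$.

The \emph{roots} of $Q$ are the dyadic cubes $S$ of side $2^{-N}\ell_Q$ that meet $T_Q^{-1}K$. By the choice of $N$, each root has $B_S^*\subset H\cap U_Q$. By \eqref{flatball} and the choice of $\eta$, it is inner. Let $\cT(Q)$ be the family of dyadic cubes $R$ contained in some root $S$ such that every dyadic cube $R'$ with $R\subset R'\subset S$ is inner.

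The following lemma uses capacity to bound a flat cube by inner cubes, which Lemma \ref{local} already controls.

\begin{lemma}\label{tree}
For every flat cube $Q$,
\[
k_Q\le Ce_Q+C\sum_{R\in\cT(Q)}(e_R+k_R).
\]
\end{lemma}

\begin{proof}
For an inner cube $R$, define $g_R\ge0$ by $g_R^p=\ell_R^{1-d}(e_R+k_R)$. Let $R'$ be a child of $R$. If $R'$ is inner, \eqref{child} and \eqref{poincare} give
\begin{equation}\label{step}
|u_R-u_{R'}|\le Cg_R .
\end{equation}
If $R'$ is not inner, then $|F\cap B_R|\ge c\ell_R^d$ by \eqref{child}, so that $\int_{B_R}w\le C\ell_Rk_R$. Since also $|\Omega\cap B_R|\ge c\ell_R^d$, \eqref{poincare} gives
\begin{equation}\label{stop}
u_R\le Cg_R .
\end{equation}

Because $u$ has compact support in $\Omega$, there is $\ell_0>0$ such that $u=0$ on $B_R^*$ whenever $R$ meets $F$ and $\ell_R\le\ell_0$. Let $\cT'$ be the finite family of $R\in\cT(Q)$ with $\ell_R>\ell_0$.

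Take $x\in F\cap T_Q^{-1}K$, and let $S$ be the root containing it. Starting at $S$, descend through the dyadic cubes containing $x$. Stop at the first one that is not inner or has side at most $\ell_0$. If this last cube is inner, the average of $u$ attached to it is zero. In either case \eqref{step} and \eqref{stop} give
\begin{equation}\label{chain}
u_S\le C\sum_{R\in\cT',\ x\in R}g_R .
\end{equation}

By \eqref{poincare}, $|u_S-u_Q|^p\le C_1\ell_Q^{1-d}e_Q$ for every root $S$. If $u_Q^p\le2^pC_1\ell_Q^{1-d}e_Q$, the lemma follows from \eqref{kbound}. Otherwise $u_S\ge u_Q/2>0$ for every root. With the cut-off functions $\zeta_R$ of Lemma \ref{atoms}, put
\[
\varphi=\frac{C_2}{u_Q}\sum_{R\in\cT'}g_R\zeta_R .
\]
By \eqref{chain}, a suitable constant $C_2$ makes $\varphi\circ T_Q^{-1}\ge1$ on $K\setminus T_Q\Omega$. Lemmas \ref{compactness} and \ref{atoms} now yield
\[
\epsilon\le r_Q^{1-d}\Big(r_Q^{-1}\|\varphi\|_{L^p}^p+[\varphi]^p_{W^{s,p}(\R^d)}\Big)\le\frac{C}{\ell_Q^{d-1}u_Q^p}\sum_{R\in\cT'}(e_R+k_R).
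\]
Another application of \eqref{kbound} finishes the proof.
\end{proof}

To sum this estimate we need the families $\cT(Q)$ to have bounded overlap.

\begin{lemma}\label{overlap}
Each dyadic cube $R$ belongs to $\cT(Q)$ for at most $C(d,N)$ flat cubes $Q$.
\end{lemma}

\begin{proof}
Suppose that $R\in\cT(Q)\cap\cT(Q')$ and $4\ell_{Q'}\le2^{-N}\ell_Q$. Let $R'$ be the ancestor of $R$ of side $4\ell_{Q'}$. It lies between $R$ and a root of $Q$, so it is inner. On the other hand, $R\subset U_{Q'}$ implies $U_{Q'}\subset B_{R'}^*$. Then \eqref{flatball} gives
\[
|F\cap B_{R'}^*|\ge\tfrac14|B_1|\,r_{Q'}^d\ge3^d\theta\,\ell_{R'}^d,
\]
a contradiction. So the cubes $Q$ in question belong to at most $N+2$ generations. Each of them satisfies $R\subset D_Q$, which allows at most $C(d)$ cubes in each generation.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}
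By \eqref{split}, (A1) and (A2) are equivalent. Likewise, extension by zero is bounded on $W_0^{s,p}(\Omega)$ if and only if
\begin{equation}\label{inhom}
\cK\le C\big(\cE+\|u\|_{L^p}^p\big)\quad\text{for all }u .
\end{equation}

Suppose that $\Omega$ has no flat limit, or no microscopic flat limit. Lemmas \ref{tree}, \ref{overlap} and \ref{local}, together with \eqref{sums}, give
\[
\sum_{Q\text{ flat}}k_Q\le C\cE+C\sum_{R\text{ inner}}(e_R+k_R)\le C(\cN+\cE).
\]
Every other cube with $r_Q<r_0$ is inner, outer, or mixed with $\beta_Q\ge\eta$. By Lemma \ref{local}, these cubes also contribute at most $C(\cN+\cE)$. The cubes with $r_Q\ge r_0$ contribute at most $Cr_0^{-1}\|u\|_{L^p}^p$, by the definition of $k_Q$. Lemma \ref{identity} with $\sigma=1$ therefore gives
\[
\cK\le C\big(\cE^{1/p}\cK^{1-1/p}+\cE+r_0^{-1}\|u\|_{L^p}^p\big).
\]
Since $\cK<\infty$, Young's inequality yields $\cK\le C(\cE+r_0^{-1}\|u\|_{L^p}^p)$. This is (A1) when $r_0=\infty$, and \eqref{inhom} otherwise.

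Conversely, let $\Omega_j=T_j\Omega$ be a flat limit, with scales $r_j$. Assume either that (A1) holds, or that \eqref{inhom} holds and $r_j\to0$. By scaling, every Lipschitz function $v$ with compact support in $\Omega_j$ satisfies
\begin{equation}\label{scaled}
[v]^p_{W^{s,p}(\R^d)}\le C[v]^p_{W^{s,p}(\Omega_j)}+\epsilon_j\|v\|_{L^p}^p,
\end{equation}
where $C$ is independent of $j$ and $\epsilon_j\to0$.

Fix a Lipschitz function $v$ with compact support $K\subset\R^d_+$. Since $\Capa(K\setminus\Omega_j)\to0$, doubling and truncating test functions gives Lipschitz functions $0\le\varphi_j\le1$ that equal $1$ near $K\setminus\Omega_j$ and tend to zero in $W^{s,p}(\R^d)$. Then $v_j=(1-\varphi_j)v$ has compact support in $\Omega_j$. Also $v_j\to v$ in $W^{s,p}(\R^d)$, because bounded Lipschitz functions are multipliers \cite[Lemma 5.3]{DPV}.

Capacity dominates Lebesgue measure, so $\chi_{\Omega_j}\to\chi_{\R^d_+}$ in $L^1_{\rm loc}$. By dominated convergence, $[v]_{W^{s,p}(\Omega_j)}\to[v]_{W^{s,p}(\R^d_+)}$. Applying \eqref{scaled} to $v_j$ and passing to the limit, we obtain (A2) for $\R^d_+$. Since $\kappa_{\R^d_+}(x)=c/x_d$, this contradicts Lemma \ref{failure}. \qed

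\subsection{Proof of (B1) in Theorem \ref{quant}}
Lemma \ref{local} gives $\beta(\Omega)^2k_Q\le C(n_Q+e_Q)$ for every cube. By \eqref{sums},
\[
c\beta(\Omega)^2\cK\le\cN+\cE
\]
with $c=c(d,p)$, and we may assume $c|B_1|^2\le1$. Put $\gamma=\sigma-1+c\beta(\Omega)^2\in(0,1]$. Lemma \ref{identity} gives
\[
\gamma\cK\le p\,\cE^{1/p}\cK^{1-1/p}+\cE .
\]
If $\cK\le\cE$, there is nothing to prove. Otherwise the right-hand side is at most $(p+1)\cE^{1/p}\cK^{1-1/p}$, and (B1) follows. \qed

\subsection{Proof of Theorem \ref{hardy}}
Statement (C1) follows from \eqref{split} and Theorem \ref{main}, and (C2) then follows from Theorem \ref{known}.

For (C3), suppose first that $\Omega$ has no slit limit. Then \eqref{fat} holds by Lemma \ref{thick}, and (C2) applies. Suppose next that $T_j\Omega$ is a slit limit. Each function $v_n$ of Lemma \ref{failure} has compact support in $T_j\Omega$ for large $j$, and $\delta_{T_j\Omega}\to|x_2|$ uniformly on its support. If \eqref{global} held, letting $j\to\infty$ would give $\int|v_n|^p|x_2|^{-1}dx\le C[v_n]^p_{W^{s,p}(\R^2)}$ for all $n$. This is false, so the FBHI fails.

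Finally, the FBHI is the case $\tau=p$ of \eqref{CKN}. It implies (A2), and so the Sobolev inequality \cite[Theorem 6.5]{DPV} gives the case $\tau=dp/(d-1)$. H\"older's inequality gives the intermediate cases. \qed

\section{Optimality of the dependence on the flatness}\label{optimal}

In this section we prove (B2) using von Koch domains with a small angle.

\subsection{The domain}
Identify $\R^2$ with $\mathbb C$. For small $\epsilon>0$, put
\[
\rho=\frac1{2+2\cos\epsilon}\in\Big(\frac14,\frac13\Big),\qquad b=\rho\sin\epsilon .
\]
Let $\Gamma$ be the Koch curve generated by the polygon with vertices $0$, $\rho$, $\frac12+ib$, $1-\rho$, $1$, whose four sides have length $\rho$. It lies in the triangle with vertices $0$, $\frac12+ib$, $1$. Replace each side of a unit equilateral triangle by an outward copy of $\Gamma$, and let $\Omega_\epsilon$ be the enclosed domain. We take $\Omega=\Omega_\epsilon\times\R^{d-2}$.

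For each $k\ge0$, $\partial\Omega_\epsilon$ consists of $3\cdot4^k$ arcs $\Phi(\Gamma)$, where $\Phi$ is a similarity of ratio $\rho^k$. Consecutive chords meet at an angle of at least $\pi/3$. By induction on $k$, arcs without a common endpoint are at distance at least $\rho^k/2$. Hence, for
\[
W=[\tfrac18,\tfrac78]\times[-\tfrac1{20},\tfrac1{20}],
\]
the rectangle $\Phi(W)$ meets $\partial\Omega_\epsilon$ only in $\Phi(\Gamma)$. The map $\Phi$ sends the part of $W$ below $\Gamma$ into $\Omega_\epsilon$, and the part above $\Gamma$ into the complement.

\subsection{The lower bound for $\beta(\Omega)$}
Let $V=[\frac3{16},\frac14]\times(\frac b3,\frac{3b}4)$ and $t=\frac9{32}$. Each of the four subarcs of $\Gamma$ lies in its own triangle, of height $\rho b$, above the corresponding side of the generating polygon. It follows that $V$ and $V+2t$ lie above $\Gamma$, while $V+t$ lies below it. The complement of a half-space is convex. So any half-space disagrees with $\Omega$ at one of the three points
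\[
(\Phi(y+jt),y''),\qquad j=0,1,2,
\]
for every $y\in V$ and $y''\in\R^{d-2}$.

Suppose that $x\in\partial H$ and $|(\Omega\triangle H)\cap B_r(x)|\le\epsilon r^d$. Both $\Omega$ and $F$ then occupy a fixed fraction of $B_{r/2}(x)$. Thus $r\le C$, and $B_{r/2}(x)$ contains a point $(z',z'')\in\partial\Omega$. Choose an arc through $z'$ with $cr\le\rho^k\le r/8$, and integrate over $y\in V$ and $|y''-z''|<r/4$. This gives
\[
|(\Omega\triangle H)\cap B_r(x)|\ge c|V|r^d\ge c\epsilon r^d .
\]
Therefore $\beta(\Omega)\ge c\epsilon$.

\subsection{The test functions}
Let $d=2$ and $\frac12\le\sigma\le1$. For a large integer $n$, put
\[
\delta_n=\max\{\delta_\Omega,e^{-2n}\},\qquad u=\min\Big\{1,\ 2+\frac{\ln\delta_n}n\Big\}\ \text{ in }\Omega,\qquad q=4\rho^{2-\sigma}.
\]
If $\delta_n(x)\le\delta_n(y)$, then $|u(x)-u(y)|\le n^{-1}\ln(1+|x-y|/\delta_n(x))$. Since $|\{\delta_\Omega\le\rho^k\}|\le C4^k\rho^{2k}$, we obtain
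\[
\cE\le Cn^{-p}\int_\Omega\delta_n^{-\sigma}\,dx\le Cn^{-p}\sum_{0\le k\le2n}q^k .
\]
Each rectangle $\Phi(W)$ of generation $k$ contains two discs of radius $c\rho^k$. One lies in $F$. The other lies in $\Omega$, and $\delta_\Omega\sim\rho^k$ and $\kappa_\Omega\ge c\rho^{-k\sigma}$ on it. The discs in $\Omega$ have bounded overlap, and $u=1$ on those with $k\le n/2$. Hence
\[
\cK\ge c\sum_{0\le k\le n/2}q^k .
\]

If $\sigma=1$, then $1\le q\le1+\epsilon^2$, and the choice $n\sim\epsilon^{-2}$ gives $\cK/\cE\ge c\epsilon^{-2p}$. If instead $1-\sigma=\ln(4\rho)/\ln(1/\rho)\sim\epsilon^2$, then $q=1$. In this case $\cK/\cE\ge cn^p$ for all large $n$, and \eqref{kappa} fails.

For $d\ge3$, use $u(x')\psi_L(x'')$, where $\psi_L=\psi(\cdot/L)$ and $0\ne\psi\in C_c^\infty(\R^{d-2})$. Integrating the kernel in $y''$ gives a constant multiple $a$ of the planar kernel. So the left-hand side of \eqref{kappa} equals $a\|\psi_L\|_{L^p}^p\cK$, while the seminorm is at most
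\[
(a\cE)^{1/p}\|\psi_L\|_{L^p}+C\|u\|_{L^p}[\psi_L]_{W^{s,p}(\R^{d-2})}.
\]
As $L\to\infty$, we have $[\psi_L]_{W^{s,p}}/\|\psi_L\|_{L^p}\to0$, and both conclusions carry over.

By (B1), the best constant at $\sigma=1$ lies between $c\epsilon^{-2p}$ and $C\beta(\Omega)^{-2p}\le C\epsilon^{-2p}$. In particular $\beta(\Omega)\sim\epsilon$. This proves (B2). \qed

\section{Appendix}

The three lemmas below are standard in nature. We prove them in the form in which they were used.

\subsection{Sums of cut-off functions}
For a dyadic cube $R$, let $\zeta_R(x)=(1-\dist(x,R)/\ell_R)_+$.

\begin{lemma}\label{atoms}
Let $\varphi=\sum_Rg_R\zeta_R$ be a finite sum with $g_R\ge0$ and $\ell_R\le L$. Then
\[
L^{-sp}\|\varphi\|_{L^p}^p+[\varphi]^p_{W^{s,p}(\R^d)}\le C(d,p,s)\sum_Rg_R^p\,\ell_R^{d-sp}.
\]
\end{lemma}

\begin{proof}
Let $\varphi_k$ be the part of the sum with $\ell_R=2^{-k}$, and let $b_k^p=\sum_{\ell_R=2^{-k}}g_R^p\ell_R^{d-sp}$. By bounded overlap, $\|\varphi_k\|_{L^p}\le C2^{-ks}b_k$ and $\|\nabla\varphi_k\|_{L^p}\le C2^{k(1-s)}b_k$. The first bound controls $\|\varphi\|_{L^p}$. For $2^{-j}\le|h|<2^{1-j}$, the two bounds together give
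\[
|h|^{-s}\|\varphi(\cdot+h)-\varphi\|_{L^p}\le C\sum_k\min\{2^{(j-k)s},2^{(k-j)(1-s)}\}\,b_k .
\]
Take $p$th powers, integrate against $|h|^{-d}dh$, and use Young's convolution inequality on $\mathbb Z$.
\end{proof}

\subsection{Failure near a hyperplane}
The following construction is that of \cite[Section 2]{Dyda}.

\begin{lemma}\label{failure}
Let $sp=1$. There are Lipschitz functions $v_n$ with compact support in $\{x_d\ne0\}$ such that $[v_n]_{W^{s,p}(\R^d)}\le C$ and $\int_{\R^d_+}|v_n|^px_d^{-1}\,dx\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R^d)$ equal $1$ near the origin, and put $v_n=\psi\min\{1,(n|x_d|-1)_+\}$. The integral is at least $c\ln n$ for large $n$. The function $g=\psi-v_n$ satisfies $\|g\|_{L^p}^p\le C/n$ and $\|\nabla g\|_{L^p}^p\le Cn^{p-1}$. Hence
\[
[g]^p_{W^{s,p}(\R^d)}\le\frac Cn\int_{\R^d}\frac{\min\{1,n|h|\}^p}{|h|^{d+1}}\,dh\le C.\qedhere
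\]
\end{proof}

\subsection{Planar domains without slit limits}
The last lemma is a qualitative variant of the theorem of Bishop and Jones \cite{BJ}.

\begin{lemma}\label{thick}
A simply connected domain $\Omega\subsetneq\R^2$ without a slit limit satisfies \eqref{fat} for some $\mu>1$.
\end{lemma}

\begin{proof}
The set $F\cup\{\infty\}$ is a continuum. So, for $y\in F$ and $t>0$, some continuum in $F\cap\overline{B_t(y)}$ joins $y$ to $\partial B_t(y)$. This property passes to limits of rescalings of $F$, taken in the sense of locally uniform convergence of distance functions.

We claim that there is $n$ with the following property. For all $x\in F$ and $r>0$ there is $k\in\{2,\dots,n\}$ such that $F\cap B_{r/2}(x)$ contains $2^{k+1}$ points at mutual distances at least $4\cdot2^{-k}r$.

If not, rescale a sequence of counterexamples to $x=0$, $r=1$, and pass to a limit set $G$. For every $k\ge2$, the set $G\cap B_{1/2}(0)$ is covered by $2^{k+1}$ discs of radius $5\cdot2^{-k}$, so it has finite length. The joining property gives
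\begin{equation}\label{lower}
\cH^1\big(G\cap\overline{B_t(y)}\big)\ge t,\qquad y\in G,\ t>0 .
\end{equation}
It also shows that each component of $G\cap\overline{B_{1/4}(0)}$ meeting $B_{1/8}(0)$ has length at least $1/8$. So there are finitely many such components, and each is rectifiable \cite[Chapter 3]{Falconer}. At almost every point of $G\cap B_{1/8}(0)$, the blow-ups of $\cH^1|_G$ converge weakly to length measure on a line \cite[Theorem 2.83]{AFP}. By \eqref{lower}, the blow-ups of $G$ converge to the same line. A diagonal sequence is then a slit limit of $\Omega$. This proves the claim.

Starting from $B_r(x)$, replace each disc by the $2^{k+1}$ discs centred at the points of the claim, with radii smaller by the factor $2^{-k}$. Iterate, dividing the mass equally at each step. This defines a probability measure on $F\cap B_r(x)$. Put $\mu=1+1/n$. Since $2^{-k-1}\le2^{-k\mu}$, a disc of the construction with radius $t$ has mass at most $(t/r)^\mu$. For $t<r$, the maximal discs of radius at most $t$ are disjoint and have radii at least $2^{-n}t$. So a set of diameter $t$ meets at most $C(n)$ of them, and has mass at most $C(t/r)^\mu$. The mass distribution principle gives \eqref{fat}.
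\end{proof}

\end{document}
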